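\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\Pr{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\val{\operatorname{val}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Gkl{G^{k,\ell}_p}
\newcommand\muc{\mu_{\mathrm c}}

\begin{document}
\title{The scaling window for clique percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call two $k$-cliques of $G(n,p)$ adjacent if they have at least $\ell$ vertices in common. Bollob\'as and Riordan located the threshold for a giant component in the resulting graph, and found its size up to an error $o(\nu)$, where $\nu$ is the expected number of $k$-cliques. For every $k$ and $\ell$ we determine the width of this phase transition, and the asymptotic size of the giant component all the way down to the scaling window. If $(k-3)(\ell-3)\le3$, the window has relative width $\nu^{-1/3}$, and inside it the largest component has order $\nu^{2/3}$. In all other cases the window is wider: its relative width is $(n^2p)^{-1/2}$.
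\end{abstract}

\section{Cliques near the threshold}

Let $1\le\ell<k$ be fixed. The graph $\Gkl$ has one vertex for each $k$-clique of $G=G(n,p)$, two cliques being adjacent when they have at least $\ell$ common vertices. We write $C_1$ and $C_2$ for the orders of its two largest components, and set
\[
 M=\binom k\ell-1,\qquad a=\binom k2-\binom\ell2,
\]
\[
 \mu=M\binom n{k-\ell}p^a,\qquad \nu=\binom nkp^{\binom k2},\qquad m=\binom n2p.
\]

The model is due to Der\'enyi, Palla and Vicsek~\cite{DPV} when $\ell=k-1$. Bollob\'as and Riordan~\cite{BR} proved that if $\mu=\Theta(1)$, then
\begin{equation}\label{BRthm}
 C_1=(\sigma(\mu)+\op(1))\nu\qquad\text{and}\qquad C_2=\op(\nu).
\end{equation}
Here $\sigma(\mu)$ is the survival probability of a branching process with $M+1$ initial particles, whose offspring distribution is $M$ times a Poisson variable of mean $\mu/M$. Thus $\sigma(1)=0$, and $\sigma(1+\eps)\sim2(M+1)\eps/M$ as $\eps\downarrow0$.

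When $\mu\to1$, \eqref{BRthm} says only that $C_1=\op(\nu)$. The problem of the scaling window is raised in~\cite[Section 1.4]{BR}, where the order $\nu^{2/3}$ is suggested for the critical components. The obstacle is explained there too: the errors in the branching process approximation can be much larger than the window. Other work on the model includes a treatment of triangles by R\'ath and T\'oth~\cite{RT}, and heuristics and simulations at $\mu=1$ by Li, Deng and Wang~\cite{LDW}. Dhara and Kang~\cite{DK} study more general random complexes, at a fixed distance from the threshold. For $k=2$ the window was found by Bollob\'as~\cite{B84} and \L uczak~\cite{L90}. For the analogue in which the $k$-sets are present independently, Cooley, Kang and Koch~\cite{CKK} obtained the size of the giant component at relative distance $\eps$ from the threshold when $\eps^3n^\ell\to\infty$ and $\eps^2n^{1-\delta}\to\infty$ for some $\delta>0$.

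Our aim is to extend \eqref{BRthm} to the whole supercritical range. Let
\[
 w=w(n)=\max\{\nu^{-1/3},m^{-1/2}\},
\]
evaluated at $\mu=1$. Comparing exponents shows that $w=\Theta(\nu^{-1/3})$ if and only if $(k-3)(\ell-3)\le3$.

\begin{theorem}\label{main}
Fix $1\le\ell<k$. There are a constant $\gamma>0$ and a sequence $\muc=\muc(n)=1+O(n^{-\gamma})$ such that the following hold whenever $\eps\to0$ and $\eps/w\to\infty$.
\begin{enumerate}
\item[(i)] If $\mu=(1-\eps)\muc$, then $C_1=\Op\bigl(\eps^{-2}\log(\eps^3\nu)\bigr)$.
\item[(ii)] If $\mu=(1+\eps)\muc$, then
\[
 C_1=\Bigl(\frac{2(M+1)}M+\op(1)\Bigr)\eps\nu\qquad\text{and}\qquad C_2=\op(\eps\nu).
\]
\end{enumerate}
\end{theorem}

The condition $\eps/w\to\infty$ is best possible.

\begin{theorem}\label{window}
If $(k-3)(\ell-3)\le3$ and $\mu=\muc+O(w)$, then $C_1/\nu^{2/3}$ and its reciprocal are bounded in probability. For all $1\le\ell<k$, Theorem~\ref{main} becomes false if $w$ is replaced by any $w'=o(w)$, however the sequence $\muc\to1$ is chosen.
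\end{theorem}

A critical component may have more cliques than $G$ has edges, so we shall not try to explore it. We look only at a few paths at a time. The relevant paths have length of order $1/\eps$, and the condition $\eps^2m\to\infty$ makes them unlikely to share an edge. This gives an approximate form of independence, proved in Subsections~\ref{short} and~\ref{long}. In Subsection~\ref{crit} we use it to derive equations for the growth of balls and for the survival probability; these do not require us to evaluate the local errors. The theorems are deduced in the last three subsections.

Several ideas come from independent percolation. Our diagram estimates are in the spirit of Aizenman and Newman~\cite{AN}, and the two quantities we follow are similar to those used by Kozma and Nachmias~\cite{KN}. The critical point is defined implicitly, as in the work of Borgs, Chayes, van der Hofstad, Slade and Spencer~\cite{BCHSS} and of van der Hofstad and Nachmias~\cite{HN}. We use three standard facts about increasing events (see~\cite{Gr}). They are positively correlated (Harris's Lemma); the probability that they occur on disjoint sets of edges is at most the product of their probabilities (the BK inequality); and $p\frac{d}{dp}$ of the probability is the expected number of present pivotal edges (Russo's formula).

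\subsection{Short paths}\label{short}

From now on $\mu\to1$, and we ignore harmless rounding. As in~\cite{BR}, we use the incidence graph $\Gamma=\Gamma(G)$. Its \emph{nodes} are the $k$-cliques and $\ell$-cliques of $G$, and it has a \emph{link}, of length $1/2$, for each inclusion. The words vertex and edge always refer to $G$. The expected number of $\ell$-nodes is
\[
 N=\binom n\ell p^{\binom\ell2}\sim M(M+1)\nu.
\]
Condition on a fixed $\ell$-set $S$ being a clique. Let $L(I)$ be the expected number of $\ell$-nodes joined to $S$ by a path with length in $I$, let $B(s)=L([0,s])$, and let $u(s)$ be the probability that some path of length $s$ starts at $S$.

Set $\kappa=1/(k+\ell-1)$, $m_*=\min\{m,\nu\}$ and $N_i=n^ip^{\binom i2}$. Then $p=\Theta(n^{-2\kappa})$ and $N_i=\Theta(n^{\kappa i(k+\ell-i)})$. Hence $N_i$ is $\Omega(n)$ for $1\le i\le k$, is $\Omega(m_*)$ for $2\le i\le k$, and is $\Omega(n^\kappa\nu)$ for $\ell<i<k$.

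For $W\subset\Gamma(K_n)$, let $E(W)$ be the set of edges lying in its nodes. The \emph{weight} of $W$ is $p^{|E(W)|}=\Pr(W\subset\Gamma)$. A \emph{visit} of a vertex or edge is a component of the subgraph of $W$ induced by the nodes containing it. A vertex or edge with more than one visit is \emph{repeated}. We call $W$ \emph{generic} if it is a forest with no repeated vertex.

We say that $W$ is \emph{assembled from $h$ paths} if it can be built by choosing a starting node for each component and adding $h$ paths in turn, each beginning at an existing node and having no existing node in its interior. Suppose that $W$ has at most $s\ge2$ nodes. In a \emph{step} we pass from an $\ell$-node $S$ to a new $k$-node $K$, and on to another $\ell$-subset of $K$. Let $F$ be the union of the cliques used so far. The step is \emph{fresh} if $K\setminus S$ avoids $V(F)$, \emph{idle} if all edges of $K$ are in $F$, and \emph{costly} otherwise.

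Summed over all choices, a fresh step multiplies the weight by $\mu(1-O(s/n))\le\mu$. For a costly step with $|K\cap V(F)|=i$, the factor is at most $s^{O(1)}\nu/N_i$ if $i<k$, and $s^{O(1)}p$ if $i=k$; in either case it is at most $s^{O(1)}n^{-\kappa}$. A starting node contributes $O(\nu)$ if it avoids $V(F)$, and at most $s^{O(1)}\nu/N_i$ if it has $i$ vertices there.

We describe $W$ by a \emph{code}, in which each maximal run of idle steps on a path is replaced by its last step; there are $s^{O(1)}$ choices for this step. The code determines $E(W)$ and the ends of the paths, and any further node can be recorded at the price of a factor $s^{O(1)}$. An idle step cannot follow a fresh one on a path, because the $\ell$-node between them has a vertex lying in only one $k$-clique of $F$. So, leaving aside the starting nodes, the codes with $j$ costly steps have total weight at most
\begin{equation}\label{code}
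 s^{O(h)}\bigl(s^{O(1)}n^{-\kappa}\bigr)^j\max\{1,\mu\}^s.
\end{equation}
If each starting node avoids $V(F)$, then $W$ is generic exactly when all steps are fresh. Moreover, a fresh step creates no $k$-clique but $K$, so the first step that is not fresh is costly.

\begin{lemma}\label{local}
Let $s=n^{o(1)}$ satisfy $\mu^s\le n^{O(1)}$. For every $C$ there is a $D$ such that, for each fixed $h$, the following hold with probability $1-O(n^{-C})$.
\begin{enumerate}
\item[(a)] If $W\subset\Gamma$ is assembled from at most $h$ paths, and has at most $s$ nodes and at most two components, then all but $D$ steps are fresh, the cycle rank of $W$ is at most $D$, and the repeated vertices and edges have at most $D$ visits in all.
\item[(b)] No vertex lies in every node of a path of length $\log^2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{code} we may assume that the number $j$ of costly steps is bounded, independently of $h$. We bound the idle steps much as the effect of exceptional edges is bounded in~\cite{BR}, counting a second starting node as a costly step. A vertex has fewer than $k$ neighbours when it appears, and a fresh step gives no new common neighbour to a non-adjacent pair of old vertices. So the ends of an edge have at most $k(j+2)$ common neighbours when it is created. Hence the costly steps create boundedly many $k$-cliques, and only these can be used in idle steps. Fresh steps neither increase the cycle rank nor begin a second visit of a vertex or edge, so (a) follows.

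For (b), a fresh step that retains a given vertex contributes a factor of at most $\mu(1-1/M)\le1-1/(2M)$. As above we may assume that all but $O(1)$ steps are fresh, and then the total weight is $n^{-\omega(1)}$.
\end{proof}

\begin{lemma}\label{start}
If $0<\gamma<1/3$ is small enough and $\mu=1+O(n^{-\gamma})$, then $B(s)\sim\sum_{i=0}^s\mu^i$ uniformly for $s\le n^\gamma$.
\end{lemma}

\begin{proof}
The expected number of generic paths of length $i\le s$ from $S$ is $\mu^i(1-O(s^2/n))$. By \eqref{code}, the expected number of ends of other paths is at most $s^{O(1)}n^{-\kappa}=o(1)$. The same bound holds for the number of generic paths sharing their end with another, since such a path can be extended by one further path to a graph containing a cycle.
\end{proof}

\subsection{Long paths}\label{long}

Call a sequence $(\mu,r)=(\mu(n),r(n))$ \emph{tame} if
\[
 r\to\infty,\quad rw\to0,\quad \mu\le1+O(r^{-1}+n^{-\gamma}),\quad B(s)=O(s)\ \text{ for }1\le s\le r.
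\]
In particular, $r^3=o(\nu)$ and $r^2=o(m_*)$. Passing to a subsequence, we may always assume that we are in the \emph{short case} $r=n^{o(1)}$ or in the \emph{long case} $r\ge n^{\Omega(1)}$. Set
\[
 t=\log^3n,\qquad q=\log^{10}n,\qquad T=\min\{r^{1/3},\log^{50}n\}.
\]
A $k$-node of $W$ is \emph{marked} if it shares an edge with a $k$-node, called a \emph{partner}, whose distance from it in $W$ exceeds $t$ (possibly being infinite).

A \emph{diagram} $\Delta$ consists of a bounded number of junctions, lines and arms. A \emph{junction} is a fixed finite tree, whose nodes are designated alternately $k$-nodes and $\ell$-nodes. A \emph{line} joins two junction nodes, possibly equal, and has a set of permitted lengths, all $O(r)$. An \emph{arm} is attached to one junction node and has a prescribed length $\Theta(r)$. Our diagrams will have no isolated $\ell$-nodes. Whenever there are arms, we assume in this subsection that
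\begin{equation}\label{armhyp}
 u(s)=O(1/s)\quad\text{for }1\le s\le r.
\end{equation}
A \emph{witness} is a copy of $\Delta$ in $\Gamma$, in which the lines and arms become internally disjoint paths of the right lengths. Its \emph{placement} is the list of its junction nodes. We shall count placements rather than witnesses. If $\Delta$ has $j$ junctions, $e$ lines and $f$ arms, let
\[
 \val(\Delta)=\nu^j(r/\nu)^er^{-f}.
\]
For a set $Z$ of lines, form $\Delta/Z$ by deleting these lines and merging the junctions they join. For a junction $J$, let $\wt(J)=O(\nu)$ be the total weight of its generic labelled copies.

The next lemma is our substitute for independence.

\begin{lemma}\label{upper}
Let $(\mu,r)$ be tame. Then so is $(\mu,Ar)$ for each fixed $A>0$, and the following hold.
\begin{enumerate}
\item[(a)] In the long case, for every $C$, with probability $1-O(n^{-C})$ each union of at most two disjoint paths of length at most $r$ in $\Gamma$ has fewer than $q$ marked nodes.
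\item[(b)] In the long case, each witness of $\Delta$ can be assigned a class $Z$, a set of lines including all those of length at most $T$ and none of length more than $T^2$, with the following property. The expected number of placements with a witness of class $Z$ is $O(\val(\Delta))$ if $Z=\emptyset$, is at most $T^{O(1)}\val(\Delta/Z)$ in general, and is at most $n^{-\Omega(1)}\val(\Delta/Z)$ if $Z$ contains a cycle.
\item[(c)] Let $\Delta$ be a forest with $c$ components, whose lines and arms are attached at $\ell$-nodes. For each small fixed $\delta>0$, the expected number of placements is at most
\begin{equation}\label{prod}
 N^c\prod_{\text{junctions}}\frac{\wt(J)}N\prod_{\text{lines}}L(I)\prod_{\text{arms}}u(s-\delta r)+o(\val(\Delta)),
\end{equation}
where $I$ and $s$ denote the relevant lengths. If attachments at $k$-nodes are allowed, the same holds up to a constant factor, with $B(\max I)$ in place of $L(I)$. In particular, the expectation is $O(\val(\Delta))$.
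\end{enumerate}
\end{lemma}

The number of placements is at most $n^{O(1)}$. Taking $C$ large, we may therefore assume the conclusions of Lemma~\ref{local}, and of (a) once it is proved, when estimating expectations. We do so without further comment.

\begin{proof}
Until the last paragraph, assume that $B(s)=O(s)$ up to the length of the longest line or arm. We begin with the long case, and with a witness $W$ having $O(q)$ marked nodes.

\smallskip\noindent\emph{Cutting up the witness.}
Call every junction node a \emph{centre}. As long as some marked node is at distance more than $T/2$ from all centres, make it and one of its partners a new pair of centres. For an integer $\rho\in[T,2T]$, take the $k$-nodes within distance $\rho$ of a centre, with their links and neighbours in $W$. The components of this graph are the \emph{blocks}. They contain all marked nodes, and have total size $O(qT)$. A block is \emph{free} if it contains no junction. The rest of $W$ consists of \emph{strands}, which are paths running between blocks, and of one \emph{tail} at the end of each arm. These meet the blocks in $\ell$-nodes, which we call \emph{cut nodes}. Let $Z$ be the set of lines contained in blocks, and $b$ the number of free blocks.

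We claim that, for all but $o(T)$ values of $\rho$,
\begin{equation}\label{valid}
\parbox{0.82\textwidth}{the cut nodes are pairwise disjoint, and if an edge lies both in a node of a strand or tail and in a node off it, then it lies in one of the cut nodes of that strand or tail.}
\end{equation}
Let $\mathcal P$ be the set of the $O(q)$ maximal paths of length at most $3T$ starting at centres. Each cut node, with its $t$-neighbourhood, lies on such a path, at distance $\rho+O(1)$ from the start. By Lemma~\ref{local}, the union of one or two paths in $\mathcal P$ has only $O(t)$ nodes within distance $t$ of a visit of a vertex or edge repeated in that union. Exclude the values of $\rho$ making such a node a cut node, and those giving a strand of length at most $t$. We lose $O(|\mathcal P|^2t)=o(T)$ values. Now two cut nodes with a common vertex would lie in one visit, and so would bound a short strand. Also, the $k$-nodes of a strand or tail are unmarked, so an edge violating \eqref{valid} would have visits on both sides of a cut node, within distance $t$ of it. This proves the claim. By averaging, it suffices to count placements for a fixed $\rho$ satisfying \eqref{valid}.

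\smallskip\noindent\emph{The weight of the blocks.}
Join two blocks if they share an edge, and call the resulting components \emph{groups}. Weights multiply over groups. We describe each group by a code that also records its junction nodes and cut nodes, and claim the following bounds on the total weight.
\begin{enumerate}
\item[(G1)] Groups of $j$ blocks: $T^{O(j)}\nu^j/m_*^{j-1}$.
\item[(G2)] Groups consisting of one block, which is not free: $T^{O(1)}n^{-\kappa}\nu$ if it is not generic, and $O(\nu)$ if it is generic and contains just one junction.
\item[(G3)] Groups of two free blocks: $O(\nu^2/m_*)$.
\item[(G4)] Groups of one free block: $T^{O(1)}\nu/m_*$.
\end{enumerate}
For (G1), use \eqref{code}, starting each block after the first at a $k$-node sharing an edge with an earlier block. The first bound in (G2) also comes from \eqref{code}. For the second, the block has no marked node by Lemma~\ref{local}(b), so its shape is determined by $\rho$; and $\mu^{O(T)}=O(1)$.

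For (G3), start the blocks at $k$-nodes $K\ne K'$ sharing an edge. Such pairs have total weight $O(\nu^2/m_*)$, and the union of the two cliques contains no further $k$-clique. So codes with a step that is not fresh gain a factor $T^{O(1)}n^{-\kappa}$. If the group contains only one pair of centres, take this pair as $K,K'$. Then the four paths to be added have lengths determined by $\rho$, and if all steps are fresh they contribute $O(1)$. If there are further centres, the steps cannot all be fresh, since then every marked node of the group would be within distance $\log^2n$ of $K$ or $K'$.

In (G4) the block is a path containing a marked node and its partner. By Lemma~\ref{local}, between them there is a subpath of length $3\log^2n$, joining two $\ell$-nodes, that contains no vertex repeated in the block. No node of this subpath meets both its ends, so those of its edges that do not lie in an end occur nowhere else in the block. Deleting its interior leaves two paths sharing an edge, of total weight at most $T^{O(1)}\nu^2/m_*$. By symmetry, inserting a generic path of the given length between two given disjoint $\ell$-cliques contributes $O(1/\nu)$.

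\smallskip\noindent\emph{Summation.}
Suppose that each tail has length $\Omega(r/(b+1)^2)$. Given that two disjoint $\ell$-sets are cliques, the probability that they are within distance $s$ is at most $(1+o(1))B(s)/N=O(s/\nu)$, by symmetry. By \eqref{valid} and the BK inequality, we may multiply the weight of the blocks by one such factor for each strand, and by $O((b+1)^2/r)$ for each tail.

Number the free blocks in order along the lines and arms; they can be distributed among these in $e^{O(b+1)}$ ways. There are $e'+b$ strands, where $e'$ is the number of lines outside $Z$, and their total length is $O(r)$. Rounding their lengths up to multiples of $r/(b+1)$ leaves $e^{O(b+1)}$ possibilities. By the AM--GM inequality, the product of the rounded lengths is at most $e^{O(b+1)}r^{e'+b}/b!$. Thus, for given $Z$ and $b$, the expected number of placements is at most
\begin{equation}\label{sum}
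 C\Bigl(\frac r\nu\Bigr)^{e'}r^{-f}\,\frac{(Cr/\nu)^b}{b!}\times(\text{total weight of the numbered blocks}).
\end{equation}
Now sum over $b$. By the exponential formula, the groups containing only free blocks contribute a factor of at most
\begin{equation}\label{expo}
 \exp\Bigl(T^{O(1)}\frac r{m_*}+O\Bigl(\frac{r^2}{m_*}\Bigr)+\sum_{j\ge3}\bigl(T^{O(1)}m_*^{-1/6}\bigr)^j\Bigr)=1+o(1),
\end{equation}
where the term $1$ corresponds to having no such group. By (G1), each further block in a group containing a junction gains a factor $T^{O(1)}r/m_*=n^{-\Omega(1)}$ or better. The remaining terms are covered by (G1) with $j=1$ and by (G2). This gives the bounds in (b) for the witnesses considered so far. Since \eqref{expo} remains true with $2C$ in place of $C$, the terms with $b\ge\log^2n$ contribute $n^{-\omega(1)}$.

\smallskip\noindent\emph{Proof of (a).}
Take a minimal counterexample $W$, and remove a $k$-node $K$ from the end of a path. For each edge of $K$, the $k$-nodes containing it that are now unmarked are within distance $t$ of each other. So $W$ had between $q$ and $q+O(t)$ marked nodes, and the construction above applies, with the ends of the paths as junctions. A marked node contains an edge repeated in the union of its block and that of a partner. By Lemma~\ref{local}, each pair of blocks accounts for $O(\log^2n)$ marked nodes. Hence $b=\Omega(\log^4n)$, which has probability $n^{-\omega(1)}$.

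\smallskip\noindent\emph{Proof of (b).}
The nodes of any witness can be partitioned into $O(1)$ paths of length at most $r$, so by (a) there are $O(q)$ marked nodes. To obtain long tails, shorten every arm by $\delta r$. Then, in stage $i=1,2,\ldots$, restore to each arm a piece of length $\delta r/(2i^2)$, stopping when the pieces just restored contain no node marked in the current graph. Marked nodes stay marked, so we stop with $i=O(q)$. The pieces are much longer than any block, and every earlier stage supplied a marked node, so in fact $i=O(b+1)$. The tails are now long enough. As the class we take a set $Z$ that arises for a positive proportion of the values of $\rho$.

\smallskip\noindent\emph{Proof of (c).}
Call a witness \emph{regular} if its junctions are generic and edge-disjoint, and each edge shared by a line or arm with the rest of the witness lies in the $\ell$-node of that line or arm nearest to one of its points of attachment. For placements with a regular witness, the BK inequality allows us to multiply the weights of the junctions by the probabilities of the lines and arms, each conditioned on these $\ell$-nodes being cliques. Summing from the leaves of $\Delta$ inwards gives the first term of \eqref{prod}. An attachment at a $k$-node costs a factor $M+1$ for the choice of the next node.

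In the short case, \eqref{code} shows that placements with a non-generic witness contribute at most $\nu^cn^{-\kappa+o(1)}=o(\val(\Delta))$, and generic witnesses are regular. In the long case, $\val(\Delta/Z)=r^{-|Z|}\val(\Delta)$. So the terms of \eqref{sum} add up to $o(\val(\Delta))$, apart from those in which $Z=\emptyset$, $b=0$, and the blocks are generic and edge-disjoint. In those terms no node is marked. Two nodes sharing an edge then lie on one line or arm, or else in one generic block, so the shortened witness is regular.

\smallskip
Finally, apply (c) to two lines of length at most $r$ placed end to end. Two $\ell$-nodes at distance between $r$ and $3r/2$ give $\Omega(r)$ placements, so $B(3r/2)=O(r)$. Iterating, $(\mu,Ar)$ is tame for every $A$, which justifies our initial assumption.
\end{proof}

We note a consequence for later use:
\begin{equation}\label{few}
\parbox{0.82\textwidth}{in a path or cycle of $\Gamma$ of length $O(r\log n)$, any stretch of length $O(T)$ meets only $o(T)$ visits of repeated edges.}
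\end{equation}
In the short case this is immediate from Lemma~\ref{local}. In the long case there are $O(q\log^2n)$ marked nodes, by (a). A visit with no marked node is within distance $t$ of all other visits of its edge, so Lemma~\ref{local} bounds the number of these.

Next we show that witnesses have no important short cuts. Fix a constant $\Lambda\ge1$. A \emph{chord} of $W$ is a path of length at most $\Lambda r$ in $\Gamma$, using no link of $W$, that meets $W$ exactly in its ends; the ends may coincide. Let $W$ be a witness of a diagram that is a tree. In the short case, call $W$ \emph{clean} if it has no chord. In the long case, call $W$ \emph{clean} if every chord closes a cycle that has length at most $T^3$ and contains no node within distance $T$, in $W$, of a junction.

\begin{lemma}\label{clean}
If $(\mu,r)$ is tame and $\Delta$ is a tree, then the expected number of placements having a witness that is not clean is $o(\val(\Delta))$.
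\end{lemma}

\begin{proof}
The short case follows from \eqref{code}. In the long case, add an offending chord to the witness. An end on a line, or on the first half of an arm, becomes a new junction. If the outermost end on an arm is in its second half, delete the part of the arm beyond it, and suppress the resulting node if it has degree two. We obtain a witness for one of finitely many diagrams $\Delta'$. Each end multiplies the value by at most $r$, and the new line by $r/\nu$, so
\[
 \val(\Delta')\le(r^3/\nu)\val(\Delta)=o(\val(\Delta)).
\]
Lemma~\ref{upper}(b) disposes of the classes $Z$ not containing the cycle. If $Z$ contains the cycle, then the cycle has length $O(T^2)$, so it must come within distance $T$ of a junction of $\Delta$. Then $Z$ merges it with that junction, so $\val(\Delta'/Z)\le\val(\Delta)$, and we gain a factor $n^{-\Omega(1)}$.
\end{proof}

Call a link of a clean witness \emph{forced} if it lies on no cycle closed by a chord. All links in junctions are forced, and so are all but $o(r)$ of the others. Indeed, in the long case, chords around links more than $10T^3$ apart are disjoint, since otherwise they would contain a chord closing a long cycle. So by Lemma~\ref{local}(a) any stretch of length $T^4$ has $O(T^3)$ unforced links. A path between two nodes of $W$ consists of links of $W$ and chords. Hence, if $W$ is clean,
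\begin{equation}\label{forced}
\parbox{0.82\textwidth}{every path of length at most $\Lambda r$ between two nodes of $W$ traverses, in order, all forced links of the path joining them in $W$.}
\end{equation}
We always take $\Lambda r$ to exceed the total length of $W$. In particular, distances in $W$ and in $\Gamma$ differ by $o(r)$.

For a lower bound matching \eqref{prod}, consider a junction $J$ with some distinguished $\ell$-nodes, its \emph{ports}. A generic copy of $J$ is \emph{separated} if none of its nodes meets two ports. Let $U$ be the set of its vertices lying in no port. Then every node other than a port meets $U$, and so does every edge of the copy that does not lie in a port. Write $\wt^\circ(J)$ for the total weight of the separated copies.

\begin{lemma}\label{lower}
Let $(\mu,r)$ be tame. Let $\Delta$ consist of $J$ and one \emph{leg} at each port, a leg being either an arm or a line ending in a single $\ell$-node. The expected number of placements with a clean witness is at least
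\[
 \wt^\circ(J)\prod_{\text{lines}}L(I)\prod_{\text{arms}}u(s)-o(\val(\Delta)).
\]
\end{lemma}

\begin{proof}
Fix a separated copy of $J$, and condition only on its ports being cliques. By Harris's Lemma, the expected number of choices of the far ends of the lines for which all legs exist, not necessarily disjointly, is at least $\prod L(I)\prod u(s)$. The legs use $O(r)=o(n)$ vertices, so by symmetry we lose only a factor $1-o(1)$ in requiring them to avoid $U$. Their existence is then independent of the remaining edges of $J$. Summing over the copies gives the main term. If the legs have no common node we have a witness, so by Lemma~\ref{clean} it remains to discard the cases in which they meet.

Suppose that a component of the union of the legs contains $e$ lines and $f$ arms, with $e+f\ge2$. Replace it by a minimal tree joining its at most $2e+f$ ports and far ends. This has value at most
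\begin{equation}\label{meet}
 \nu r^{2(2e+f)-3}=(\nu r)^e(\nu/r)^f(r^3/\nu)^{e+f-1}.
\end{equation}
If there are $d$ ports, Lemma~\ref{upper}(c) therefore bounds the expected number of offending lists of ports and far ends by $o(\nu^{d-1}\val(\Delta))$. By symmetry, completing given ports to a copy of $J$ contributes a factor $O(\nu^{1-d})$.
\end{proof}

We shall use two kinds of junction, depending on a constant $h$. The junction $I_h$ is a path of length $h$, whose ends are ports. A junction $Y_h$ is the union of two paths of length $h$ from an $\ell$-node $z$, having no other common $\ell$-node; its ports are $z$ and the two ends, in order. There are two shapes, according to whether the first $k$-node is shared, and we always sum over both. Counting fresh steps,
\begin{equation}\label{IY}
 \wt(I_h)\sim N\qquad\text{and}\qquad\wt(Y_h)\sim N+(M-1)N=MN.
\end{equation}
In a generic copy that is not separated, some vertex of a port is retained for $\lfloor h/2\rfloor$ steps. Hence in both cases $\wt^\circ/\wt\ge1-O((1-1/M)^{\lfloor h/2\rfloor})-o(1)$. So Lemmas~\ref{upper}(c) and~\ref{lower} give matching bounds if we let first $n\to\infty$ and then $h\to\infty$ and $\delta\to0$.

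\subsection{The critical point}\label{crit}

For each $\ell$-node $S$ of $\Gamma$, fix a breadth-first spanning tree of its component, rooted at $S$. By the \emph{mean} of a count in this tree we mean the expectation of its sum over $S$, divided by $N$.

\begin{lemma}\label{growth}
Every tame sequence has a subsequence along which, for some $\theta\in[-\infty,\infty)$ and all bounded intervals $I\subset[0,\infty)$,
\[
 \frac{L(rI)}r\to\int_Ie^{\theta x}\,dx\qquad\text{and}\qquad\frac1{r^2}\frac{dB(r)}{d\log\mu}\to\int_0^1xe^{\theta x}\,dx.
\]
\end{lemma}

\begin{proof}
Along a subsequence, $B(xr)/r$ converges to the distribution function of a measure $\beta$, with $\beta([0,x])=O(x)$ near $0$. We use only intervals whose ends are not atoms. Lemma~\ref{clean} for a single line, with \eqref{forced}, gives $L(rI)/r\to\beta(I)$.

Let $I,I'\subset(0,\infty)$ be compact intervals. In the breadth-first tree, count the triples $(z,z',y)$ of $\ell$-nodes such that $z$ has depth in $rI$, $z'$ is a descendant of $z$ at distance $h$, and $y$ is a descendant of $z'$ at a distance in $rI'$. Each triple gives a placement of $I_h$ with a line at both ports. Conversely, by \eqref{forced}, a placement with a clean witness for slightly smaller intervals gives a triple. On the other hand, a triple is determined by $y$ and the depth of $z$. Computing the mean number of triples in both ways, and letting $h\to\infty$, we obtain
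\[
 \beta(I)\beta(I')=\int_I\beta(x+I')\,dx.
\]
If $\beta=0$, take $\theta=-\infty$. Otherwise, choosing $I'$ with $\beta(I')>0$, we see that $\beta$ has the density $g(x)=\beta(x+I')/\beta(I')$. This density is therefore continuous, and the identity becomes $g(x)g(x')=g(x+x')$. So $g(x)=e^{\theta x}$.

For the derivative, apply Russo's formula to the event that $y$ is within distance $r$ of $S$, given that $S$ is a clique. If the distance is $d$, at most $ad$ edges are pivotal. If a shortest path is clean, then all edges outside $S$ of its $k$-nodes with a forced link are pivotal. Each $k$-node begins visits of $a$ edges, so by \eqref{few} there are $ad-o(r)$ such edges. By Lemma~\ref{clean} the other $y$ contribute $o(r^2)$. Since $\mu$ is proportional to $p^a$, the result follows.
\end{proof}

The upper bound in the last paragraph did not need tameness, so we always have
\begin{equation}\label{russo}
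 0\le\frac{d\log B(s)}{d\log\mu}\le s.
\end{equation}

We can now define $\muc$. Let $s_i=2^i\lfloor n^\gamma\rfloor$ and $g_i(\mu)=B(s_i)/s_i$, a continuous increasing function of $\mu$. Let $\mathcal I_i$ be the set of $\mu$ for which $g_0,\ldots,g_i$ all lie in $[1/2,2]$. By Lemma~\ref{start}, $\mathcal I_0$ is an interval within $O(n^{-\gamma})$ of $1$, at whose ends $g_0$ equals $1/2$ and $2$.

There is a constant $c>0$ such that, for large $n$, if $s_i\le c/w$ and $\mu\in\mathcal I_i$, then $g_i=2$ implies $g_{i+1}>2$, and $g_i=1/2$ implies $g_{i+1}<1/2$. Otherwise there would be a sequence of counterexamples with $s_iw\to0$. For these $(\mu,s_i)$ is tame, and Lemma~\ref{growth} gives a contradiction, since $\theta>0$ in the first case and $-\infty<\theta<0$ in the second. By induction, for $s_i\le c/w$ the set $\mathcal I_i$ is a non-empty interval at whose ends $g_i$ equals $1/2$ and $2$. Let $\muc$ be any point of the last of these intervals. Then $\muc=1+O(n^{-\gamma})$ and, using Lemma~\ref{start} for $s\le s_0$,
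\begin{equation}\label{atc}
 B(s)=\Theta(s)\quad\text{for }\mu=\muc\text{ and }1\le s\le c/(2w).
\end{equation}

\begin{lemma}\label{limit}
Suppose that $r\to\infty$, $rw\to0$ and $r\log(\mu/\muc)\to\tau\in\mathbb R$. Then $(\mu,r)$ is tame and satisfies \eqref{armhyp}. Moreover, for bounded intervals $I\subset[0,\infty)$ and for $x>0$,
\[
 \frac{L(rI)}r\to\int_Ie^{\tau y}\,dy\qquad\text{and}\qquad ru(xr)\to v_\tau(x)=\frac{2\tau}{M(1-e^{-\tau x})},
\]
where $v_0(x)=2/(Mx)$.
\end{lemma}

\begin{proof}
Tameness follows from \eqref{russo} and \eqref{atc}. Let $\phi(\theta)=\int_0^1e^{\theta x}\,dx$, and define $\theta_n(\tau)$ by $B(r)/r=\phi(\theta_n(\tau))$ at $\mu=\muc e^{\tau/r}$. By the same two estimates, $\theta_n$ is bounded for bounded $\tau$. At $\tau=0$, \eqref{atc} allows only the limit $\theta=0$ in Lemma~\ref{growth}, so $\theta_n(0)\to0$. The second assertion of that lemma gives $\phi'(\theta_n)\theta_n'=\phi'(\theta_n)+o(1)$, uniformly for bounded $\tau$. Thus $\theta_n(\tau)\to\tau$, proving the statement about $L$.

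Turning to $u$, suppose for the moment that \eqref{armhyp} holds. Along a subsequence, $ru(xr)$ tends to a decreasing function $v(x)$ at its points of continuity. We claim that
\begin{equation}\label{ode}
 v'=\tau v-\tfrac M2v^2\quad\text{on }(0,\infty).
\end{equation}
Fix $A>0$. Call an $\ell$-node of the breadth-first tree \emph{live} if it has a descendant at depth $Ar$, and let $X_s$ be the mean number of live nodes at depth $s$. Let $I\subset(0,A)$ be a compact interval. A live node at depth about $xr$ gives a placement of $I_h$, with a line back to the root and an arm of length about $(A-x)r$. By \eqref{forced}, a clean witness with a slightly longer arm gives a live node. Dividing $I$ into short intervals and applying Lemmas~\ref{upper}(c) and~\ref{lower}, we find that
\begin{equation}\label{live1}
 \sum_{s\in rI}X_s\to\int_Ie^{\tau x}v(A-x)\,dx.
\end{equation}

Let $z$ be live, with $c_z$ live descendants at distance $1$ and $j_z$ at distance $h$. Let $y_z$ be the number of copies of $Y_h$ in the tree that descend from $z$ and have live ports. If $j_z\le2$ then $c_z-1=y_z/2$. In general both sides lie between $0$ and $\binom{j_z}2$, so they differ by at most $j_z(j_z-1)(j_z-2)$. The sum of this error over $z$ with depth in $rI$ has mean $O(r^{-2})$, by Lemma~\ref{upper}(c) for one line and three arms. The sum of $y_z$ is estimated as above, now with two arms, using \eqref{IY}. Hence
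\begin{equation}\label{live2}
 r\sum_{s\in rI}(X_{s+1}-X_s)\to\frac M2\int_Ie^{\tau x}v(A-x)^2\,dx.
\end{equation}
As $X_s$ is increasing in $s$, \eqref{live1} and \eqref{live2} show that $e^{\tau x}v(A-x)$ agrees almost everywhere with a primitive of $\frac M2e^{\tau x}v(A-x)^2$. Since $v$ is monotone, they agree everywhere. Differentiating gives \eqref{ode}.

It remains to prove that $u(s)=\Theta(1/s)$ for $s\le r$. This gives \eqref{armhyp}, and also $v(0+)=\infty$, which singles out the solution $v_\tau$ of \eqref{ode}. We may restrict to $s\le r_1=r/(2|\tau|+2)$. The couplings in~\cite[Lemma 4 and the proof of Lemma 7]{BR}, which do not use supercriticality, show that a ball of fixed radius converges in distribution to that of the branching process. So for fixed $s$, $u(s)$ tends to the probability that a critical process with offspring variance $M$ survives for $s$ generations. By Kolmogorov's estimate (see~\cite{AtN}) this probability is asymptotic to $2/(Ms)$. We may thus choose $r_0\to\infty$ so slowly that $r_0\le r_1$, that $u(s)=\Theta(1/s)$ for $s\le r_0$, and that $\psi(r_0)\to M/2$, where $\psi(s)=1/(su(s))$.

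Suppose that, along a subsequence, there is a first $s=2^ir_0\le r_1$ with $\psi(2s)\notin[M/8,4M]$. Then \eqref{armhyp} holds with $s$ in place of $r$, and so does \eqref{ode}, along a further subsequence and with some $\tau'\in[-1/2,1/2]$. Solving it,
\[
 \psi(2s)=\tfrac12e^{-\tau'}\psi(s)+\tfrac M4\phi(-\tau')+o(1).
\]
For large $n$ the right-hand side lies between $M/6$ and $3.7M$, a contradiction.
\end{proof}

\subsection{The subcritical case}

We shall estimate a moment of order $\log(\eps^3\nu)$. For so large a diagram the factor \eqref{expo} need not be bounded, so we first impose a decreasing condition on $G$, and then use symmetry in place of the BK inequality.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Set $r=1/\eps$, so Lemma~\ref{limit} applies with $\tau=-1$. A minimal tree joining $j\ge2$ given nodes has at most $2j-3$ lines, and one of at most $(Cj)^j$ shapes. If $X$ is a non-negative integer-valued random variable with
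\begin{equation}\label{moment}
 \E\,X(X-1)\cdots(X-j+1)\le\nu(Cj)^jr^{2j-3}\quad\text{for }j=\lceil\log(\eps^3\nu)\rceil,
\end{equation}
then by Markov's inequality $X=O(jr^2)$ with high probability (whp).

In the short case $\mu\le1-\eps/2$. By Lemma~\ref{local} we may assume that a path of length $r\log^2n$ has only $O(1)$ steps that are not fresh, so whp there is no such path. Build a component along a breadth-first tree. If $D+1$ steps were not fresh, the paths from the root to these $k$-nodes, and to earlier nodes containing the offending vertices, would contradict Lemma~\ref{local}(a). So deleting $O(1)$ $k$-nodes from the tree leaves $O(1)$ generic trees. Since $\sum_i\mu^i=O(r)$, the largest number $X$ of $k$-nodes in a generic tree in $\Gamma$ satisfies \eqref{moment}, and we are done.

In the long case, let $R=Ar$ with $A$ a large constant. Let $X(I)$ be the number of ordered pairs of $\ell$-nodes joined by a path with length in $I$, and let $\mathcal D$ be the decreasing event that
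\[
 X([0,3R])\le A\nu r\qquad\text{and}\qquad X([R/2,3R])\le\nu r.
\]
By Lemma~\ref{limit}, $\Pr(\mathcal D)\ge1-O(1/A)-o(1)$. We count only on $\mathcal D$ and the events in Lemmas~\ref{local} and~\ref{upper}(a).

Consider a list of $j=O(\log n)$ distinct $k$-nodes, joined by a minimal tree $W$ of length $O(r\log^2n)$. Take these nodes and the branch nodes as junctions. Add further junctions, $i$ in all, to cut each line longer than $3R$ into pieces with lengths in $[R,3R]$. For a suitable $i$ depending on $W$, this can be done in at least $(R/2)^i$ ways. There are $O(q\log^4n)$ marked nodes, so in the proof of Lemma~\ref{upper} we now have $|\mathcal P|=O(\log^{15}n)$, and \eqref{valid} still holds for most $\rho$. This time, absorb each group containing no junction into the strands. Let $H$ be the union of the remaining blocks, and $E^\circ$ the set of edges of $H$ lying in no cut node. The strands use no edge of $E^\circ$, and $\mathcal D$ is decreasing, so
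\begin{multline*}
 \Pr(E^\circ\subset G,\ \text{the strands exist in }G-E^\circ,\ \mathcal D)\\
 \le p^{|E^\circ|}\,\Pr(\text{the strands exist in }G,\ \mathcal D).
\end{multline*}
The cut nodes are disjoint. Averaging over all relabellings of the vertices, the right-hand side is at most $1+o(1)$ times the weight of $H$, multiplied by $A\nu r/N^2$ for each strand. For a strand of length at least $R/2$ we may omit the factor $A$.

In the main terms there are $2j-3+i$ lines, and every block is generic, alone in its group, and contains one junction. Each block then has weight $O(\nu)$, and at least $i$ strands have length at least $R/2$. The other terms arise from a line fewer, a line inside a block, a non-generic block, or a further block in a group. By (G1) and (G2), each of these gains a factor $n^{-\Omega(1)}$, and costs only $T^{O(1)}$ to locate and describe. (A junction of degree $d>3$ may cost $T^{O(d)}$, but it removes $d-3$ lines.) The extra junctions can be distributed among the lines in at most $2^{i+2j}$ ways. Dividing by $(R/2)^i$, the expected number of lists with a given $i$ is at most
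\[
 \nu(Cj)^j(Ar)^{2j-3}(C/A)^i,
\]
where $C$ does not depend on $A$. Taking $j=2$ and $A$ large, we see that whp on $\mathcal D$ there is no path of length $R\log n$. If there is none, then any $O(\log n)$ nodes of a component are joined by a tree of length $O(r\log^2n)$. Summing over $i$ gives \eqref{moment} for $C_1$ restricted to these events, with a constant depending on $A$. As $A$ is arbitrary, the result follows.
\end{proof}

\subsection{The supercritical case}

Lemma~\ref{limit} tells us how many nodes lie at the start of a long path; we must show that almost all of them are in one component. If they were not, then $\Gamma$ would contain many short paths whose ends are separated by deleting their edges from $G$. We rule this out by finding cycles through most of these paths. Separating edges were counted for a similar purpose by Alon, Benjamini and Stacey~\cite{ABS}, and our use of girth is borrowed from the construction of sparse spanners~\cite{ADDJS}.

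\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Set $r=1/\eps$ and $R=Ar$, where $A\ge4$ is constant. Lemma~\ref{limit} applies with $\tau=1$.

By Lemma~\ref{upper}(c), the expected number of $k$-nodes at which a path of length $R+1/2$ starts is at most $((M+1)v_1(A)+o(1))\eps\nu$. A component containing any other $k$-node has diameter at most $2R+1$. By the same lemma, the sum of the squares of the orders of such components has expectation $O(\nu r)=o(\eps^2\nu^2)$. Letting $A\to\infty$,
\begin{equation}\label{ub}
 \E(C_1+C_2)\le\bigl(2(M+1)/M+o(1)\bigr)\eps\nu.
\end{equation}
It therefore suffices to prove the lower bound on $C_1$.

Fix $0<\delta<1/2$. Form $G'$ by deleting each edge of $G$ independently with probability $\xi\sim\delta\eps/a$, chosen so that $G'$ has parameter $(1+(1-\delta)\eps)\muc$. Let $\Gamma'=\Gamma(G')$, and let $\mathcal A$ be the set of $\ell$-nodes at which a path of length $R$ in $\Gamma'$ starts. Then $\E|\mathcal A|\sim v_{1-\delta}(A)\eps N$. Applying Lemma~\ref{upper}(c) to two separate arms, and using \eqref{meet} for arms that meet, we get $\E|\mathcal A|^2\le(1+o(1))(\E|\mathcal A|)^2$. Hence whp
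\begin{equation}\label{Abig}
 |\mathcal A|\ge2(1-\delta)\eps N/M.
\end{equation}
By Harris's Lemma the disjoint pairs alone contribute at least $(1-o(1))(\E|\mathcal A|)^2$ to the second moment, so the intersecting pairs contribute $o(\eps^2\nu^2)$. Let $\Pi$ be the expected number of ordered pairs of disjoint members of $\mathcal A$ in different components of $\Gamma$. We shall show that
\begin{equation}\label{Pi}
 \Pi\le\Bigl(\frac C{\delta A}+o(1)\Bigr)\eps^2\nu^2,
\end{equation}
with $C$ independent of $\delta$ and $A$. Given this, with probability $1-O(1/(\delta^2A))-o(1)$ some component of $\Gamma$ contains at least $(1-\delta)|\mathcal A|$ members of $\mathcal A$. A component with $x$ $k$-nodes has at most $Mx+1$ $\ell$-nodes, and $N\sim M(M+1)\nu$. So the lower bound follows from \eqref{Abig} on letting $A\to\infty$ and then $\delta\to0$.

\smallskip
To prove \eqref{Pi}, fix $h$ with $\wt^\circ(I_h)\ge N/2$ for large $n$. For a separated copy $P$ of $I_h$, let $U$ be the set of its vertices outside its ends, and $E^\circ$ the set of its edges not lying in an end. Call $P\subset\Gamma$ a \emph{cut path} if its ends lie in different components of $\Gamma(G-E^\circ)$, and each starts a path of length $R$ in $\Gamma(G'-U)$. These two conditions do not depend on the edges in $E^\circ$. As in Lemma~\ref{lower}, avoiding $U$ costs only a factor $1-o(1)$. So the expected number of cut paths is at least
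\begin{equation}\label{cutlow}
 (1-o(1))\wt^\circ(I_h)\Pi/N^2=\Omega(\Pi/\nu).
\end{equation}

A cut path $P$ and its two arms form a path $Q$. Let $Q_0$ be the part of $Q$ within distance $T$ of $P$. Call $P$ \emph{good} if every witness in $\Gamma$ consisting of $P$ and two arms of length $R$ is clean, and has no further arm of length $r$ starting within distance $T$ of $P$. By Lemmas~\ref{clean} and~\ref{upper}(c), the expected number of cut paths that are not good is $o(\nu/r^2)+O(\nu T/r^3)=o(\eps^2\nu)$. If $P$ is good, then
\begin{equation}\label{follow}
\parbox{0.82\textwidth}{any cycle through a node of $Q_0$, and any path extending a distance $2r$ on both sides of such a node, contains the whole of $Q_0$,}
\end{equation}
since on leaving $Q_0$ it would supply a forbidden chord or arm.

Let $\mathcal K$ be the set of midpoints of paths of length $2r$ in $\Gamma$. By Lemma~\ref{upper}(c), $\E|\mathcal K|=O(\eps^2\nu)$, with a constant independent of $\delta$ and $A$. Let $K_P$ be the first $k$-node of $P$. Call a good cut path \emph{cyclic} if $K_P$ lies on a cycle of $\Gamma$ of length at most $10kR\log n$, and \emph{acyclic} otherwise.

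We first bound the number of cyclic paths. Let each of them put a token on every node of its path $Q$ within distance $T/4$ of $P$. It uses at least $T$ tokens, all on nodes of $\mathcal K$. Suppose that $P$ and $P'$ put tokens on the same node. By \eqref{follow}, $P'\subset Q_0$, and $Q_0$ lies on the cycle through $K_P$. The rest of this cycle joins the ends of the cut path $P'$, so it uses an edge of $P'$ that lies in neither end. This edge is repeated in the cycle, and has a visit inside $P'$. Each visit lies in $O(h)$ subpaths of length $h$, so by \eqref{few} there are $o(T)$ possibilities for $P'$. Thus each node receives $o(T)$ tokens, and the expected number of cyclic paths is $o(\eps^2\nu)$.

For the acyclic paths we use the deleted edges. The two neighbours $S_0,S_1$ of $K_P$ on $P$ are distinct, so $K_P$ has an edge from $S_0\setminus S_1$ to $S_1\setminus S_0$. Fix one for each $P$; it lies in no other node of $P$. Call $P$ \emph{broken} if this is the only edge of $E^\circ$ missing from $G'$. Whether $P$ is an acyclic cut path is determined by $G$ and $G'-E^\circ$, so such a path is broken with conditional probability $(1+o(1))\xi$. If it is, then $Q-K_P$ lies in $\Gamma'$, while $K_P$ does not. By \eqref{follow}, at most two good paths have the same $K_P$.

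Take a maximal family of node-disjoint paths of length $R/2$ in $\Gamma'$ with all their nodes in $\mathcal K$. It has at most $|\mathcal K|/R$ members. For each broken acyclic $P$, the two segments of $Q$ of length $R/2$ next to $K_P$ both meet members of the family. Keeping one $P$ for each node $K_P$, and joining two such members for each $P$, we obtain a multigraph on the family, possibly with loops. A multigraph of order $x\ge1$ and size at least $2x$ has a subgraph of minimum degree at least $3$, and so a cycle of length at most $2\log_2x+2$. Such a cycle would give a closed walk in $\Gamma$ of length at most $10kR\log n$ that passes exactly once through some $K_P$, from one neighbour to the other. Then $P$ would be cyclic. So there are at most $4|\mathcal K|/R$ broken acyclic paths, and the expected number of acyclic paths is
\[
 O\Bigl(\frac{\E|\mathcal K|}{\xi R}\Bigr)=O\Bigl(\frac{\eps^2\nu}{\delta A}\Bigr).
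\]
Comparing our three upper bounds with \eqref{cutlow} gives \eqref{Pi}.
\end{proof}

\subsection{Inside the window}

\begin{proof}[Proof of Theorem~\ref{window}]
Suppose that $(k-3)(\ell-3)\le3$ and $\mu=\muc+O(w)$, and let $\omega\to\infty$ arbitrarily slowly. Since $C_1$ is an increasing function of $G$, Theorem~\ref{main}(ii) with $\eps=\omega w$ shows that $C_1=O(\omega\nu^{2/3})$ whp.

For the lower bound set $r=1/(\omega w)$, so Lemma~\ref{limit} applies with $\tau=0$. Let $X$ count the ordered pairs of $\ell$-nodes joined by a path with length in $[r,2r]$. Then $\E X\sim Nr$, and by Lemma~\ref{upper}(c) and \eqref{meet} we have $\E X^2\le(1+o(1))(Nr)^2$. So $X\ge Nr/2$ whp. On the other hand, $u(r)=O(1/r)$, so whp at most $\omega N/r$ $\ell$-nodes start a path of length $r$. One of them therefore lies in a component with at least $r^2/(2\omega)$ $\ell$-nodes, and $C_1=\Omega(\nu^{2/3}/\omega^3)$ whp. This proves the first assertion.

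Now suppose that Theorem~\ref{main} holds for some $w'=o(w)$ and $\muc'\to1$. If $(k-3)(\ell-3)\le3$, then $\muc'=\muc+O(w)$: otherwise, along a subsequence, the midpoint of the two would satisfy the incompatible conclusions (i) and (ii). Choose $\eps$ with $\eps/w'\to\infty$ and $\eps=o(w)$. At $\mu=(1+\eps)\muc'$, part (ii) gives $C_1=\op(\nu^{2/3})$, contradicting the first assertion.

If $(k-3)(\ell-3)>3$, choose $\eps=o(m^{-1/2})$ with $\eps/w'\to\infty$ and $\eps^3\nu\to\infty$. The expected numbers of edges at $\mu=(1\pm\eps)\muc'$ differ by $o(\sqrt m)$, so the two random graphs are at total variation distance $o(1)$. Since $\eps^{-2}\log(\eps^3\nu)=o(\eps\nu)$, they cannot satisfy (i) and (ii) respectively.
\end{proof}

For triangles sharing edges, Theorem~\ref{window} gives critical components of order $n$. For $4$-cliques sharing triangles it gives $n^{4/3}$, so a critical component can contain far more cliques than $G$ has vertices.

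Some questions remain. We have located $\muc$ explicitly only to within $O(n^{-\gamma})$. This allows $\muc$ to be replaced by $1$ in Theorem~\ref{main} when $\eps n^\gamma\to\infty$, but does not decide whether the value $p=((k-1)n)^{-1/(k-1)}$ considered in~\cite{DPV} lies in the window. We have not proved a lower bound matching Theorem~\ref{main}(i). Finally, it would be interesting to find the limiting distribution of $C_1$ inside the window; when $(k-3)(\ell-3)>3$, we expect it to be governed by the fluctuations of the number of edges.

\end{document}
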